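\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, enumitem, tikz, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conceptremark}[theorem]{Conceptual Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hS}{\widehat{S}}
\title[Naturality by counting corner arcs]{Tropical coordinates for $\mathrm{SL}_3$-webs on surfaces: naturality by counting corner arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas and Sun assigned integer coordinates to the reduced $\mathrm{SL}_3$-webs on a triangulated marked surface, and proved that a change of triangulation acts on them by a tropical $\mathcal{A}$-coordinate cluster transformation. We give a short proof of this theorem, with no case analysis. A flip is described by four equations. Each of them says that the number of right-turning arcs around one vertex of the square is the same whichever diagonal is used to compute it.
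\end{abstract}

\maketitle

The regular functions on the $\mathrm{SL}_3$-character variety of a punctured surface have a linear basis indexed by reduced webs \cite{Sikora, SW}. Fock--Goncharov duality \cite{FG, GS} predicts that such a basis is also indexed by the positive tropical integer points of a dual moduli space. Douglas and Sun matched the two index sets in two steps. In \cite{DS1} they attached coordinates to webs, using an ideal triangulation. In \cite{DS2} they showed that these coordinates change with the triangulation as the coordinates of a tropical point do. The purpose of this note is to simplify the second step.

\subsection*{Global aspects}

Let $\W_{\hS}$ be the set of reduced webs on a marked surface $\hS$. For each ideal triangulation $\T$, the construction of \cite{DS1} gives a bijection $\Phi_\T$ from $\W_{\hS}$ to a cone $\C_\T \subset \Z^N$ cut out by Knutson--Tao rhombus conditions \cite{KT}. The definitions are recalled in Section \ref{sec:webs}. The main theorem of \cite{DS2} is the following.

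\begin{theorem}[Douglas--Sun]
\label{thm:intro}
For ideal triangulations $\T$ and $\T'$ of $\hS$, the change of coordinates $\Phi_{\T'} \circ \Phi_\T^{-1} : \C_\T \to \C_{\T'}$ is the tropical $\mathcal{A}$-coordinate cluster transformation $\mu_{\T', \T}$.
\end{theorem}

See Theorem \ref{thm:square} and Corollary \ref{cor:surface}.

The original proof went through $42$ families of webs in a square. The later proof in \cite{DS2} discards the corner arcs and then computes the coordinates of what remains. It distinguishes three configurations of honeycomb orientations, each with two subcases. Shen, Sun and Weng \cite{SSW} found another proof, in which the coordinates are first identified with minimal intersection numbers against dual webs, by working in the dual graph of a web. For disks there is a related picture in the affine building \cite{FKK, Akh, GS}.

The proof below needs neither a classification of the webs in the square nor a new description of the coordinates. Its only input is the construction of \cite{DS1}, which concerns one triangulation at a time. No result proved in \cite{DS2} or \cite{SSW} is used. We do not revisit the Hilbert basis and the sector decomposition studied in the second half of \cite{DS2}.

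\subsection*{Local aspects}

The transformation $\mu_{\T', \T}$ is a composite of flips. With the labels of Figure \ref{fig:flip}, a flip keeps $x_1, \dots, x_8$ and replaces the $y_i$ by the $z_i$, where
\begin{equation}
\tag{a}\label{eq:flip}
\begin{aligned}
y_1 + z_1 &= \max\{x_8 + z_2,\ x_1 + z_4\}, \\
y_2 + z_2 &= \max\{x_2 + y_3,\ x_3 + y_1\}, \\
y_3 + z_3 &= \max\{x_4 + z_4,\ x_5 + z_2\}, \\
y_4 + z_4 &= \max\{x_6 + y_1,\ x_7 + y_3\}.
\end{aligned}
\end{equation}
One solves first for $z_2, z_4$ and then for $z_1, z_3$.

\begin{figure}[t]
\begin{tikzpicture}[scale=.66]
\foreach \sh/\lab in {0/y, 9.5/z}{
\begin{scope}[shift={(\sh,0)}]
\draw (0,3)--(-3,0)--(0,-3)--(3,0)--cycle;
\foreach \n/\px/\py in {1/-1/2, 2/-2/1, 3/-2/-1, 4/-1/-2, 5/1/-2, 6/2/-1, 7/2/1, 8/1/2}{
\fill (\px,\py) circle (2.5pt);
\node at (1.25*\px,1.25*\py) {$x_{\n}$};}
\foreach \n/\px/\py in {1/0/1, 2/-1/0, 3/0/-1, 4/1/0}{
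\fill (\px,\py) circle (2.5pt);
\node at (\px+.42,\py+.34) {$\lab_{\n}$};
\node at (3.45*\px,3.45*\py) {$v_{\n}$};}
\end{scope}}
\draw (-3,0)--(3,0);
\draw (9.5,-3)--(9.5,3);
\end{tikzpicture}
\caption{The triangulations $\T$ (left, diagonal $v_2v_4$) and $\T'$ (right, diagonal $v_1v_3$) of the square, with their coordinates.}
\label{fig:flip}
\end{figure}

There are four equations and four vertices, and the proof pairs them off. The second equation, for instance, can be rewritten as
\begin{equation}
\tag{b}\label{eq:idea}
\min\{x_2 + y_2 - y_1,\ x_3 + y_2 - y_3\} = x_2 + x_3 - z_2 .
\end{equation}
Both sides turn out to be three times the number of right-turning arcs of the web around $v_2$. Indeed, removing such an arc lowers the corner rhombus numbers at $v_2$ by one and leaves all other rhombus numbers alone. So arcs can be removed until one of these corner numbers reaches zero.

The ingredients have precedents. The rewriting \eqref{eq:idea} is the tropical form of the additivity of Goncharov--Shen's partial potentials \cite{GS}, which generalize Penner's horocyclic lengths \cite{Penner}. Peeling off corner arcs, and the rhombus numbers of these arcs, appear in \cite{DS1, DS2}. The observation in \cite{DS2} that a cornerless web cannot have matching arcs on both sides of the diagonal is essentially the case $r_v = 0$ of Lemma \ref{lem:corner} below. What is new here, to our knowledge, is that the four arc counts alone prove the theorem, and that their formula follows formally from the bijectivity of $\Phi_\T$. Even bijectivity is only a shortcut: Appendix \ref{app:direct} obtains the formula without it.

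\section{Tropical points and webs}
\label{sec:webs}

This section contains only definitions and results of \cite{DS1}, in the setting of \cite{DS2}.

\subsection{Marked surfaces, ideal triangulations, and rhombi}

A \emph{marked surface} $\hS$ is a compact oriented surface with finitely many marked points on its boundary. Boundary circles without marked points are shrunk to punctures. Marked points and punctures are called \emph{ideal vertices}, and an \emph{ideal triangulation} is a triangulation with these vertices. As in \cite{DS1, DS2}, all triangulations are assumed to have no self-folded triangles. An \emph{ideal polygon} is a disk with marked points on its boundary, and $\Box$ denotes the ideal square.

Subdivide each triangle $\Delta$ of an ideal triangulation $\T$ into nine small triangles, with vertices indexed by the nonnegative integer triples $(i,j,k)$ of sum $3$. Three of these vertices are ideal. The other seven are called \emph{dots}; there are two on each side and one in the face. We regard $c \in \Z^N$ as a function on the $N$ dots of $\T$, extended by $0$ to the ideal vertices.

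Two small triangles of $\Delta$ with a common side form a \emph{rhombus}. Its \emph{rhombus number} is
\[
\tfrac13 \big( \text{sum of $c$ at the two obtuse vertices} - \text{sum of $c$ at the two acute vertices} \big).
\]
Each corner $v$ of $\Delta$ lies in exactly one rhombus of $\Delta$, the \emph{corner rhombus}. Its number is
\[
\beta_{\Delta, v}(c) = \tfrac13 (p + q - f),
\]
where $p, q$ are the values of $c$ at the two edge dots of $\Delta$ next to $v$, and $f$ is the value at the face dot.

\begin{definition}
The \emph{Knutson--Tao--Goncharov--Shen cone} $\C_\T$ is the set of $c \in \Z^N$ all of whose rhombus numbers are nonnegative integers.
\end{definition}

\subsection{Reduced webs}

A \emph{web} is a finite oriented graph embedded in $\hS$ away from the ideal vertices, possibly with loop components. Its interior vertices are trivalent sources or sinks, and it meets $\partial \hS$ exactly in its univalent vertices. A \emph{face} is a disk component of the complement that does not limit to an ideal vertex. A face bounded by one segment of $\partial \hS$ and a path of $k$ web edges is a \emph{cap}, a \emph{fork} or an \emph{H-face} when $k = 1$, $2$ or $3$, respectively.

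\begin{definition}
A web is \emph{non-elliptic} if every face disjoint from $\partial \hS$ has at least six sides. It is \emph{reduced} if moreover it has no caps, forks or H-faces. We write $\W_{\hS}$ for the set of reduced webs, up to isotopy and up to exchanging two parallel loop or arc components.
\end{definition}

\subsection{Web tropical coordinate map}
\label{ssec:coords}

A web $W$ in an ideal bigon is \emph{taut} if $|W \cap \alpha| \geq |W \cap \overline{E}|$ for every embedded arc $\alpha$, transverse to $W$, that joins the ends of a segment $\overline{E}$ of one side.

Doubling the edges of $\T$ cuts $\hS$ into triangles and bigons. A reduced web is in \emph{good position} if it is reduced in each triangle, and non-elliptic and taut in each bigon. We take the bigons along $\partial \hS$ to be thin collars crossed by parallel strands, and ignore them. Lemma \ref{lem:position} shows that this is always possible.

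A reduced web in a triangle consists of a honeycomb with $h \geq 0$ ends on each side, all directed in or all directed out, together with arcs that cut off corners \cite[Section 3]{DS1}. Such an arc is an \emph{$R$-arc} if the corner it cuts off lies on its right, and an \emph{$L$-arc} otherwise. For $W$ in good position, the coordinates $\Phi_\T(W) \in \Z^N$ are given by two rules.
\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item Each strand crossing a side of a triangle contributes $2$ to the dot of that side toward its right, and $1$ to the dot toward its left.
\item The face dot of a triangle has the value $3h + \#\{R\text{-arcs}\} + 2\, \#\{L\text{-arcs}\}$.
\end{enumerate}
The two sides of a bigon give the same values in (I). (Exchanging left and right in these conventions would affect nothing below.)

\begin{theorem}[{\cite[Section 9.2 and Theorem 9.1]{DS1}}]
\label{thm:DS1}
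Every reduced web can be isotoped into good position, and $\Phi_\T(W)$ depends only on the class of $W$ in $\W_{\hS}$. The resulting map $\Phi_\T : \W_{\hS} \to \C_\T$ is a bijection.
\end{theorem}

\section{Naturality of the web tropical coordinates}

\subsection{Naturality for the square}

Let $\T$ and $\T'$ be the two triangulations of $\Box$, labeled as in Figure \ref{fig:flip}. Define $\mu_{\T', \T} : \Z^{12} \to \Z^{12}$ by $(x, y) \mapsto (x, z)$, with $z$ determined by \eqref{eq:flip}.

\begin{theorem}
\label{thm:square}
For every $W \in \W_\Box$ we have $\Phi_{\T'}(W) = \mu_{\T', \T}(\Phi_\T(W))$. Equivalently, $\Phi_{\T'} \circ \Phi_\T^{-1} = \mu_{\T', \T}$ on $\C_\T$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:square}}

Let $v$ be a vertex of the square. Given a reduced web $W$, let $\rho_v W$ be obtained by adding an $R$-arc around $v$, in a small neighborhood of $v$ that misses $W$. The two regions next to the new arc each meet two sides of the square, so $\rho_v W$ is again reduced. This defines a map $\rho_v : \W_\Box \to \W_\Box$.

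\begin{definition}
Let $r_v(W)$ be the largest $k \geq 0$ such that $W \in \rho_v^k(\W_\Box)$.
\end{definition}

Thus $r_v(W)$ is the number of $R$-arcs around $v$ that can be peeled off $W$. Its definition involves no triangulation.

\begin{lem}
\label{lem:corner}
For either triangulation $\T$ of the square and every $W \in \W_\Box$,
\[
r_v(W) = \min_{\Delta \ni v} \beta_{\Delta, v}(\Phi_\T(W)),
\]
where $\Delta$ runs over the one or two triangles of $\T$ with a corner at $v$.
\end{lem}

\begin{proof}
If $W$ is in good position, then so is $\rho_v W$. It has one more $R$-arc in each triangle at $v$, and one more uncrossed strand in the bigon if the diagonal ends at $v$. Hence
\[
\Phi_\T(\rho_v W) = \Phi_\T(W) + e_v,
\]
where $e_v$ is the coordinate vector of the arc.

By rules (I) and (II), on a triangle with corner $v = (3,0,0)$ the vector $e_v$ has the value $i$ at the dot $(i,j,k)$. On a triangle away from $v$ it is zero. The function $i$ is affine, so it gives zero on every rhombus, and it differs from $e_v$ only at $v$ itself. Therefore all rhombus numbers of $e_v$ vanish, except that $\beta_{\Delta, v}(e_v) = \frac13(2 + 2 - 1) = 1$ for $\Delta \ni v$.

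Since $\Phi_\T$ is a bijection onto $\C_\T$, for $k \geq 0$ we get
\[
W \in \rho_v^k(\W_\Box)
\iff \Phi_\T(W) - k e_v \in \C_\T
\iff k \leq \beta_{\Delta, v}(\Phi_\T(W)) \text{ for all } \Delta \ni v. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:square}}]
By rule (I), the boundary coordinates $x_1, \dots, x_8$ of $W$ are the same for $\T$ and $\T'$. Let $y_i$ and $z_i$ be its other coordinates for $\T$ and $\T'$, respectively. Lemma \ref{lem:corner} computes each number $3 r_{v_i}(W)$ twice, from $\T$ on the left and from $\T'$ on the right:
\begin{align*}
x_8 + x_1 - y_1 &= \min\{x_8 + z_1 - z_4,\ x_1 + z_1 - z_2\}, \\
\min\{x_2 + y_2 - y_1,\ x_3 + y_2 - y_3\} &= x_2 + x_3 - z_2, \\
x_4 + x_5 - y_3 &= \min\{x_4 + z_3 - z_2,\ x_5 + z_3 - z_4\}, \\
\min\{x_6 + y_4 - y_3,\ x_7 + y_4 - y_1\} &= x_6 + x_7 - z_4.
\end{align*}
Subtract these four lines from $x_8 + x_1 + z_1$, $x_2 + x_3 + y_2$, $x_4 + x_5 + z_3$ and $x_6 + x_7 + y_4$, respectively. The result is \eqref{eq:flip}.
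\end{proof}

\begin{conceptremark}
The argument shows that naturality is forced. Any bijection $\C_\T \to \C_{\T'}$ that preserves the boundary coordinates, and intertwines the translations by the four $R$-arcs, must equal $\mu_{\T', \T}$. In the language of \cite{GS}, the number $r_v$ is a tropical partial potential at $v$, and the four partial potentials serve as interior coordinates shared by the two triangulations.
\end{conceptremark}

\subsection{Naturality for a marked surface}

A reduced web need not restrict to a reduced web in a given square of $\hS$. The next lemma takes care of this. It is the usual minimal position argument (compare \cite{Kuperberg, FS, DS1}), applied to polygons instead of triangles.

\begin{lem}
\label{lem:position}
Take a set of interior edges of an ideal triangulation that cuts $\hS$ into ideal polygons, and double each of these edges to form a bigon. Every reduced web is isotopic, relative to $\partial \hS$, to a web that is reduced in each polygon, and non-elliptic and taut in each bigon.
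\end{lem}

\begin{proof}
Among the representatives transverse to the doubled edges, consider those meeting these edges in the fewest points. Among those, choose $W$ with the fewest trivalent vertices outside the bigons. Since $W$ is reduced, its restriction to any piece is non-elliptic and has no cap, fork or H-face along $\partial \hS$.

Let $\alpha$ be an embedded arc in a piece, transverse to $W$, joining the ends of a segment $\overline{E}$ of a doubled edge $E$. Then $\alpha \cup \overline{E}$ bounds a disk. Pushing the contents of this disk across $E$ is an isotopy that trades the points of $W \cap \overline{E}$ for those of $W \cap \alpha$. By minimality $|W \cap \alpha| \geq |W \cap \overline{E}|$. In particular $W$ is taut in the bigons.

Suppose that in some polygon a face is bounded by a segment of a doubled edge $E$ and a path of $k \leq 3$ web edges. Let $\alpha$ run just outside this face. Then $|W \cap \alpha| = k - 1$ and $|W \cap \overline{E}| = 2$, so $k = 3$. The push now preserves the number of intersection points and moves two trivalent vertices into a bigon. This contradicts the choice of $W$.
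\end{proof}

If $\T'$ is obtained from a triangulation $\T$ of $\hS$ by one flip, then $\mu_{\T', \T}$ acts by \eqref{eq:flip} on the four dots inside the flipped square and fixes all other coordinates. In general, $\mu_{\T', \T}$ is the composite of these maps along a sequence of flips from $\T$ to $\T'$ \cite{FG, DS2}. Coordinates are indexed by dots throughout, so there is no ordering to keep track of.

\begin{cor}
\label{cor:surface}
For every $W \in \W_{\hS}$ we have $\Phi_{\T'}(W) = \mu_{\T', \T}(\Phi_\T(W))$. Equivalently, $\Phi_{\T'} \circ \Phi_\T^{-1} = \mu_{\T', \T}$ on $\C_\T$.
\end{cor}

\begin{proof}
It suffices to treat one flip. Apply Lemma \ref{lem:position} to the interior edges common to $\T$ and $\T'$. The polygons are the common triangles and one square $Q$, and $V = W|_Q$ is reduced. Sides of the square that are identified in $\hS$ cause no trouble, since doubling separates them.

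Now apply Lemma \ref{lem:position} to $V$ in $Q$, with either diagonal. This puts $V$ in good position without moving anything outside $Q$, so it also puts $W$ in good position for $\T$ or for $\T'$, according to the diagonal. In both cases the twelve coordinates of $W$ on $Q$ are those of $V$, so Theorem \ref{thm:square} relates them by $\mu_{\T', \T}$. All other coordinates are read from the same webs in the same triangles, and so are unchanged.
\end{proof}

This proves Theorem \ref{thm:intro}. A mapping class $g$ carries good positions to good positions, so $\Phi_{g\T}(gW) = \Phi_\T(W)$ under the induced matching of dots. The equivariance of the coordinates under the mapping class group is therefore Corollary \ref{cor:surface} with $\T' = g\T$.

\appendix

\section{Corner arcs without bijectivity}
\label{app:direct}

This appendix is not needed above. It proves Lemma \ref{lem:corner} directly, so that the identity $\Phi_{\T'} = \mu_{\T', \T} \circ \Phi_\T$ relies on neither the injectivity nor the surjectivity of $\Phi_\T$.

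We use the description of non-elliptic taut webs in a bigon as \emph{ladders} \cite[Section 3]{DS1}. Such a web comes from a family of oriented strands joining the two sides, in which two strands cross at most once, and only if they run in opposite directions. Each crossing is replaced by an H whose rung is parallel to the sides.

\begin{proof}[Second proof of Lemma {\upshape\ref{lem:corner}}]
Put $W$ in good position. By rules (I) and (II), an $R$-arc at $v$ contributes $3$ to $p + q - f$, while the honeycomb and all other arcs contribute $0$. So $\beta_{\Delta, v}(\Phi_\T(W))$ is the number of $R$-arcs of $W|_\Delta$ at $v$. Let $m(W) \geq 0$ be the minimum of these numbers over $\Delta \ni v$. Since $m(\rho_v W) = m(W) + 1$, by induction it suffices to show that $m(W) > 0$ implies $W \in \rho_v(\W_\Box)$.

In each triangle at $v$, take the $R$-arc nearest to $v$. Only $L$-arcs separate it from $v$. If there is a single triangle at $v$, all these arcs are components of $W$.

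Suppose there are two triangles, with nearest $R$-arcs $\gamma_1, \gamma_2$ preceded by $\ell_1 \geq \ell_2$ $L$-arcs. Equally directed strands do not cross, so one strand $\sigma$ of the ladder joins $\gamma_1$ to $\gamma_2$. If $\ell_1 > \ell_2$, then the last $L$-arc $\lambda$ before $\gamma_1$ continues as a strand $\tau$ that crosses $\sigma$. Consider the triangular region bounded by $\sigma$, $\tau$ and the side of the bigon on which they are adjacent. A strand entering it would have to cross both $\sigma$ and $\tau$, which is impossible because it has the direction of one of them. This region and the strip between $\lambda$ and $\gamma_1$ therefore form an H-face of $W$, a contradiction. So $\ell_1 = \ell_2$, and no strand crosses $\sigma$ or the strands between $\sigma$ and $v$.

In either case, the components of $W$ nearest to $v$ are some $L$-arcs followed by an $R$-arc. Exchange these parallel arcs to bring the $R$-arc next to $v$. Deleting it creates no new face, so it leaves a reduced web $W'$ with $W = \rho_v W'$.
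\end{proof}

\end{document}
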